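# Restricted strong convexity and deterministic matrix completion: Near-optimal bounds from explicit patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study matrix completion when the observed positions are chosen without randomness and must serve for every low-rank matrix. For bounded $d\times d$ matrices of rank $r$, known explicit patterns need order $r^2d$ entries, whereas $rd\log d$ random entries suffice. We close this gap up to logarithmic factors. In deterministic polynomial time, we construct a pattern that satisfies the restricted strong convexity condition of Negahban and Wainwright, with polylogarithmic losses and under a weaker notion of spikiness. Their error bounds for exactly and approximately low-rank matrices then hold uniformly, even with adversarial noise. With no spikiness or incoherence assumption, the same $n$ entries determine every rank $r$ matrix outside a fraction $(rd/n)\operatorname{polylog}d$ of its rows and columns, and we give a stable recovery algorithm. We show that these rates cannot be improved beyond logarithmic factors in the rank $r$ case, and that Ramanujan graphs can fail with $r^2d/8$ entries.

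## 1 Introduction

In matrix completion, one estimates a matrix of low or approximately low rank from a subset of its entries. When the subset is random, the problem is well understood. Following Candès and Recht [1], exact recovery of incoherent matrices is now known at the optimal sample size [2, 3]. For noisy observations, Negahban and Wainwright [4] replaced incoherence by a bound on "spikiness". They proved that random sampling satisfies *restricted strong convexity* (RSC), and deduced that nuclear norm regularization has squared error of order $rd\log d/n$ from $n$ entries of a $d\times d$ matrix of rank $r$.

These theorems show that most sampling patterns are good, but they exhibit none. This paper concerns the construction of a single pattern that provably works for every matrix. Heiman, Schechtman and Shraibman [5] showed that the edges of an expander graph can be used, and spectral arguments were developed further in [6, 7, 8]. All of these guarantees need $n\gtrsim r^2d$. In particular, they say nothing once $r$ exceeds $\sqrt d$, although random sampling succeeds up to $r\approx d/\log d$.

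The loss is not an artifact of the analysis: we give Ramanujan graphs with $r^2d/8$ edges on which completion is impossible. A pattern of size nearly linear in $r$ therefore needs a property other than spectral expansion.

Our main contribution is such a pattern. Theorem 1 constructs it in deterministic polynomial time and shows that it satisfies the RSC condition of [4] up to powers of $\log d$. Theorem 2 derives error bounds for noisy completion, so that $rd\operatorname{polylog}d$ explicit entries suffice. Theorem 3 treats low-rank matrices with no further assumption, for which the right goal is to recover all but a few rows and columns. Theorem 4 gives the lower bounds.

The pattern consists of fully observed blocks, of all dyadic sizes, placed along the edges of expanders. The difficulty is to group rows and columns into blocks without knowing the matrix. We show that a fixed list of $\operatorname{polylog}d$ groupings always contains a suitable one. The proof is a matrix-valued version of the disperser construction of Ta-Shma, Umans and Zuckerman [9].

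Section 2 formulates the problem, and Section 3 states the results and compares them with earlier work. Sections 4 and 5 contain the proofs, with two lemmas left to the appendices. Section 6 discusses limitations.

## 2 Background and problem formulation

### 2.1 Deterministic sampling and the observation operator

Fix integers $d\ge4$ and $1\le n\le d^2$. A *pattern* is a set $\Omega\subseteq[d]\times[d]$ with $|\Omega|\le n$. It is *explicit* if a deterministic algorithm computes it from $(d,n)$ in time polynomial in $d$. With the scaling of [4], the observation operator is $\mathfrak X(\Theta)=(d\,\Theta_{ij})_{(i,j)\in\Omega}$, and we observe
$$y=\mathfrak X(\Theta^*)+\nu\xi+e. \tag{1}$$
Here $\nu\xi$ is random noise and $e$ is an arbitrary perturbation.

We write $\|\cdot\|_F$, $\|\cdot\|_1$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_\infty$ for the Frobenius, nuclear, operator and entrywise maximum norms. Singular values are $\sigma_1\ge\sigma_2\ge\cdots$, and a *contraction* is a matrix of operator norm at most one. The letter $c$ denotes positive universal constants that may change between occurrences.

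### 2.2 Measuring spikiness and rank

A *line* is a row or a column. Let $\|\Delta\|_{\rm line}$ be the largest Euclidean norm of a line of $\Delta$. For a set $\mathcal L$ of lines, $\Delta\setminus\mathcal L$ denotes $\Delta$ with those lines set to zero. This operation increases neither the rank nor any of the norms above. For $\Delta\neq0$, define
$$\alpha(\Delta)=\frac{\sqrt d\,\|\Delta\|_{\rm line}}{\|\Delta\|_F},\qquad \beta(\Delta)=\frac{\|\Delta\|_1}{\|\Delta\|_F}.$$
Both ratios are at least one, and $\beta^2(\Delta)\le\operatorname{rank}\Delta$. The ratio $\alpha(\Delta)$ never exceeds the entrywise spikiness $d\|\Delta\|_\infty/\|\Delta\|_F$ used in [4], and it can be much smaller. For a block diagonal matrix with $r$ equal all-ones blocks, the two measures are $1$ and $\sqrt r$.

## 3 Main results and their consequences

### 3.1 Restricted strong convexity for an explicit pattern

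Let $\Lambda=(\log 4d)^{c_0}$, and consider the set
$$\mathfrak C=\Big\{\Delta\neq0:\ \alpha(\Delta)\,\beta(\Delta)\le\frac1\Lambda\sqrt{\frac nd}\Big\}.$$

**Theorem 1.** *There are a universal constant $c_0$ and an explicit pattern $\Omega$, with at most $n/d$ entries in each line, such that*
$$\frac{\|\mathfrak X(\Delta)\|_2}{\sqrt n}\ge\frac{\|\Delta\|_F}{\Lambda}\qquad\text{for all }\Delta\in\mathfrak C.$$

Considering separately the matrices inside and outside $\mathfrak C$, we see that every $\Delta$ satisfies
$$\|\Delta\|_F^2\le\max\Big\{\Lambda^2\,\frac{\|\mathfrak X(\Delta)\|_2^2}{n},\ \ \frac{\Lambda d}{\sqrt n}\,\|\Delta\|_{\rm line}\|\Delta\|_1\Big\}. \tag{2}$$
Sections 3.2 and 3.3 refer to this pattern. It does not depend on the rank, the spikiness or the noise level.

### 3.2 Error bounds for noisy completion

Let $\mathcal K$ be a closed convex set that contains $\Theta^*$ and on which $\|\Theta\|_{\rm line}\le\alpha^*/\sqrt d$. Consider the estimator
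$$\widehat\Theta\in\arg\min_{\Theta\in\mathcal K}\Big\{\frac1{2n}\|y-\mathfrak X(\Theta)\|_2^2+\lambda_n\|\Theta\|_1\Big\}. \tag{3}$$
The choice $\mathcal K=\{\|\Theta\|_\infty\le\alpha^*/d\}$ gives the unweighted estimator of [4].

**Theorem 2.** *Suppose that $\lambda_n\ge\max\{2\nu\|\mathfrak X^*(\xi)\|_{\rm op}/n,\ \alpha^*\sqrt{d/n}\}$. Then for every $r\in\{0,\dots,d\}$,*
$$\|\widehat\Theta-\Theta^*\|_F^2\le128\Lambda^4\Big\{\lambda_n^2r+\lambda_n\sum_{j>r}\sigma_j(\Theta^*)+\frac{\|e\|_2^2}{n}\Big\}.$$

The three terms are estimation error, approximation error and the cost of the perturbation. Balancing the first two gives the following rates.

**Corollary 1 (Exactly and approximately low-rank matrices).** *Let $\xi$ be standard Gaussian, and set $\lambda_n=4(\nu\vee\alpha^*)\sqrt{d\log(2d)/n}$. With probability at least $1-1/(2d)$ over $\xi$, the following holds for all $e$, all $q\in[0,1]$ and all $\Theta^*\in\mathcal K$. If $\sum_j\sigma_j(\Theta^*)^q\le\rho_q$, then*
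$$\|\widehat\Theta-\Theta^*\|_F^2\le c\Lambda^4\Big\{\rho_q\Big((\nu\vee\alpha^*)^2\,\frac{d\log d}{n}\Big)^{1-q/2}+\frac{\|e\|_2^2}{n}\Big\}.$$

For $q=0$, the hypothesis means that $\Theta^*$ has rank at most $r=\rho_0$, and the rate is $rd/n$ up to logarithmic factors.

Earlier deterministic results are often stated in terms of the max-norm $\gamma_2(\Theta)$. This is the minimum of $\max_{i,j}\|u_i\|_2\|v_j\|_2$ over all factorizations $\Theta_{ij}=\langle u_i,v_j\rangle$.

**Corollary 2 (Bounded max-norm).** *Let $\Theta^*$ be any matrix, and let $\widehat\Theta$ minimize $\gamma_2$ among the matrices that agree with $\Theta^*$ on $\Omega$. Then*
$$\frac1{d^2}\|\widehat\Theta-\Theta^*\|_F^2\le c\Lambda^2(\log d)^4\ \gamma_2(\Theta^*)^2\,\frac dn.$$

### 3.3 Matrices of arbitrary spikiness

As in [4], the bound of Corollary 1 does not vanish with the noise. The next result shows that the remaining ambiguity is confined to a few lines. It assumes nothing about spikiness, incoherence or the condition number.

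**Theorem 3.** *Let $r\ge1$.*

*(a) Any two real matrices of rank at most $r$ that agree on $\Omega$ are equal outside some set of at most $2\Lambda^2rd^2/n$ lines.*

*(b) Suppose that $\operatorname{rank}\Theta^*\le r$, $\|\Theta^*\|_F\le M$ and $\|y-\mathfrak X(\Theta^*)\|_2/\sqrt n\le\varepsilon/(36\Lambda)$, where $0<\varepsilon\le M/2$. Given $(y,r,M,\varepsilon)$, a deterministic algorithm using $O(d+\log(M/\varepsilon))$ semidefinite programs and singular value decompositions returns $\widehat\Theta$ such that*
$$\|(\widehat\Theta-\Theta^*)\setminus\mathcal L\|_F\le\varepsilon$$
*for some set $\mathcal L$ of at most $c\Lambda^2(rd^2/n)\log(M/\varepsilon)$ lines.*

For example, $rd\operatorname{polylog}d$ fixed entries determine every rank $r$ matrix up to one percent of its rows and columns.

### 3.4 Lower bounds

**Theorem 4.** *(a) Let $\Omega$ be any pattern, and suppose that $d\le rd\le n\le d^2/4$. In model (1) with standard Gaussian $\xi$ and $e=0$, the minimax squared Frobenius risk over $\{\operatorname{rank}\Theta\le r,\ \|\Theta\|_\infty\le\alpha^*/d\}$ is at least*
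$$c\min\{(\alpha^*)^2,\ (\nu\vee\alpha^*)^2\,rd/n\}.$$
*Moreover, some matrix of rank at most $r$ vanishes on $\Omega$ and has a support that cannot be covered by fewer than $rd^2/(8n)$ lines.*

*(b) For each power of two $r\ge8$ and infinitely many $d$, there is a bipartite Ramanujan graph of degree $r^2/8$ on $d+d$ vertices with the following property. Some $\{0,\pm1\}$-valued matrix of rank at most $r$ vanishes on all its edges and has at least $d^2/3$ non-zero entries.*

By part (a), the case $q=0$ of Corollary 1 and Theorem 3(a) are optimal up to logarithmic factors. By part (b), no argument using only the degree and the second eigenvalue can go below $r^2d$ entries.

### 3.5 Comparison to other work

**Deterministic patterns.** For a Ramanujan pattern, the bound of [5] on the mean squared error is $c\,\gamma_2(\Theta^*)^2\sqrt{d/n}$; see also [6]. Corollary 2 replaces $\sqrt{d/n}$ by $d/n$, the rate known for random samples [10], up to logarithms. Since $\gamma_2^2$ can be of order $r$ for a bounded rank $r$ matrix, this is the improvement from $r^2d$ to $rd$ entries. Foucart et al. [8] treat noise and general patterns, and for expanders their bound also needs $n\gtrsim r^2d$. Bhojanapalli and Jain [7] obtain exact recovery from order $r^2d$ entries under a strong incoherence condition. Algebraic criteria [11] concern generic matrices, and Chatterjee's characterization [12] is asymptotic at bounded rank.

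**Random patterns.** The RSC theorem of [4] has constant curvature and a single logarithm, and it allows row and column weights. Theorem 1 loses powers of $\log d$, but it has no failure probability and uses a weaker spikiness measure. Completing all but a few lines was studied for random samples by Kelner et al. [13]. The deletion rule in our algorithm is adapted from the filtering method of robust statistics [14].

**Techniques.** Applied to the indicator of a square, Theorem 1 shows that $\Omega$ meets every $m\times m$ submatrix with $m\ge\Lambda^2d^2/n$. Explicit graphs of this kind, beyond the eigenvalue bound, are due to Wigderson and Zuckerman [15], and with polylogarithmic overhead to [9]. Theorem 1 extends this property from rectangles to matrices of any rank.

Our partitions follow the plan of [9]: condense, split, and use one part of the input as a seed for the other. Lemma 3 is a form of the known theorem that Trevisan's extractor [16, 17] tolerates quantum side information [18, 19]. The splitting step is related to that of König and Renner [20]. Extractors were previously used to spread Euclidean mass over blocks by Indyk [21].

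## 4 Proofs for matrix completion

This section assumes Theorem 1, which is proved in Section 5.

### 4.1 Proof of Theorem 2 and Corollary 1

Set $\Delta=\widehat\Theta-\Theta^*$, $\tau=\sum_{j>r}\sigma_j(\Theta^*)$ and $\eta^2=\|e\|_2^2/n$. We use the standard decomposition [22, 4]. Let $\Delta''$ be the compression of $\Delta$ to the orthogonal complements of the top $r$ left and right singular spaces of $\Theta^*$, and let $\Delta'=\Delta-\Delta''$. Then $\|\Delta'\|_1\le\sqrt{2r}\|\Delta\|_F$, and
$$\|\Theta^*\|_1-\|\widehat\Theta\|_1\le\|\Delta'\|_1-\|\Delta''\|_1+2\tau.$$
Comparing the objective (3) at $\widehat\Theta$ and at $\Theta^*$ gives
$$\frac{\|\mathfrak X(\Delta)\|_2^2}{2n}\le\frac{\langle e,\mathfrak X(\Delta)\rangle}{n}+\frac{\lambda_n}2\|\Delta\|_1+\lambda_n\big(\|\Theta^*\|_1-\|\widehat\Theta\|_1\big).$$
The first term on the right is at most $\eta^2+\|\mathfrak X(\Delta)\|_2^2/(4n)$. Hence
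$$\frac{\|\mathfrak X(\Delta)\|_2^2}{4n}+\frac{\lambda_n}2\|\Delta\|_1\le R:=\eta^2+2\lambda_n\big(\sqrt{2r}\|\Delta\|_F+\tau\big).$$
Since $\|\Delta\|_{\rm line}\le2\alpha^*/\sqrt d$, the second term in (2) is at most $2\Lambda\lambda_n\|\Delta\|_1$. Thus $\|\Delta\|_F^2\le4\Lambda^2R$. Theorem 2 follows because $x^2\le ax+b$ implies $x^2\le a^2+2b$.

Each line holds at most $n/d$ observations, so the tail bound for Gaussian matrix series [23] gives
$$\mathbb P\big[\|\mathfrak X^*(\xi)\|_{\rm op}\ge dt\big]\le2d\exp(-dt^2/(2n)).$$
Taking $t=2\sqrt{(n/d)\log 2d}$ justifies the choice of $\lambda_n$ in Corollary 1. Now let $r$ be the number of singular values of $\Theta^*$ above $\lambda_n$. Then $r\le\rho_q\lambda_n^{-q}$ and $\tau\le\rho_q\lambda_n^{1-q}$, which proves the corollary. ∎

### 4.2 Proof of Corollary 2

Let $\gamma=\gamma_2(\Theta^*)$, $\Delta=\widehat\Theta-\Theta^*$ and $F=\|\Delta\|_F^2$, and assume $F>0$. Then $\gamma_2(\Delta)\le2\gamma$ and $\mathfrak X(\Delta)=0$.

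The lines of squared norm at most $F/(4d)$ carry at most $F/2$ in total. Sort the other rows, and likewise the columns, into $J=\lceil\log_24d\rceil$ classes with squared norms in $(p/2,p]$, where $p=F,F/2,\dots$. Some row class and some column class span a submatrix $\Delta_0$, padded with zeros, such that $\|\Delta_0\|_F^2\ge F/(2J^2)$.

Let $p$ be the larger of the two class parameters. The corresponding class has at most $2F/p$ lines, and the other has at most $d$. An $a\times b$ matrix has nuclear norm at most $\sqrt{ab}$ times its max-norm. Therefore $\|\Delta_0\|_{\rm line}^2\le p$ and $\|\Delta_0\|_1^2\le8\gamma^2Fd/p$. Applying (2) to $\Delta_0$ gives
$$\frac F{2J^2}\le\frac{\Lambda d}{\sqrt n}\sqrt{8\gamma^2Fd},$$
that is, $F\le32J^4\Lambda^2\gamma^2d^3/n$. ∎

### 4.3 Proof of Theorem 3(a)

Let $\Delta\ne0$ be the difference of the two matrices, and let $m$ be the least number of lines covering its support. By Kőnig's theorem, some $m\times m$ submatrix has a perfect matching of non-zero entries. A non-negative square matrix with a positive perfect matching can be brought arbitrarily close to a doubly stochastic matrix by rescaling its rows and columns [24].

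Apply this fact to the squared entries of the submatrix, and set all other lines to zero. We obtain matrices of rank at most $2r$ that vanish on $\Omega$ and have $\alpha^2$ arbitrarily close to $d/m$. By Theorem 1 they lie outside $\mathfrak C$, so $2rd/m\ge n/(d\Lambda^2)$. ∎

### 4.4 Proof of Theorem 3(b)

We first record a consequence of (2) that does not involve spikiness.

**Lemma 1.** *Suppose that $\|\mathfrak X(\Delta)\|_2\le\eta\sqrt n$ and $\|\Delta\|_1\le R$. For each integer $m\ge1$, there is a set $\mathcal L$ of at most $m$ lines with*
$$\|\Delta\setminus\mathcal L\|_F\le\Lambda\max\{\eta,\ dR/\sqrt{nm}\}.$$

*Proof.* Remove a line of largest norm $m$ times. Both hypotheses persist. Let $F_j$ be the squared Frobenius norm after $j$ removals, and put $H=\Lambda^2d^2R^2/n$. If $F_m>\Lambda^2\eta^2$, then (2) gives $F_{j+1}\le F_j-F_j^2/H$ for all $j<m$. Hence $1/F_{j+1}\ge1/F_j+1/H$, and so $F_m\le H/m$. ∎

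The lemma does not tell an algorithm which lines to remove. Our algorithm instead deletes lines that obstruct a good fit, and we charge these deletions to the unknown exceptional lines.

**The algorithm.** Keep a set $\mathcal D$ of deleted lines, initially empty, and a counter for each line, initially zero. To *charge* a vector of non-negative scores means to raise the counters at rates proportional to the scores until some undeleted line reaches one, and to delete all lines that have reached one.

Start with $\Theta=0$ and $f=M$. While $f>\varepsilon$, set $R=\sqrt{5r}f$, $\eta=f/(36\Lambda)$ and $g=f/12$, and perform the following stage.

1. Over matrices $A$ that vanish on $\mathcal D$, minimize
$$\|A\|_1+\frac{R}{n\eta^2}\sum(y_{ij}-d\Theta_{ij}-dA_{ij})^2,$$
where the sum runs over the entries of $\Omega$ in no deleted line. Let $v$ be the minimum. Give each line a score equal to its diagonal entry in $(AA^T)^{1/2}$ or $(A^TA)^{1/2}$, plus the penalty terms in that line. If $v>4R$, charge these scores and repeat this step.
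2. Let $T=(\Theta+A)\setminus\mathcal D$, and let $U,V$ contain its top $4r$ left and right singular vectors. If $\sigma_{4r}(T)>2g/\sqrt r$, charge the squared row norms of $U$ and $V$ and repeat this step. (We set $\sigma_j=0$ for $j>d$.)
3. Replace $\Theta$ by a best approximation of $T$ of rank at most $4r$, and replace $f$ by $f/2$.

**The invariant.** Let $m=\lceil18000\Lambda^2rd^2/n\rceil$. For the analysis only, we maintain a set $\mathcal B$ of lines, initially empty, that grows by at most $m$ lines per stage. We show that each stage starts with
$$\|(\Theta^*-\Theta)\setminus(\mathcal B\cup\mathcal D)\|_F\le f, \tag{4}$$
and that in every charge, $\mathcal B$ holds at least $1/64$ of the total score. Below, $b$ denotes the score held by $\mathcal B$.

*Step 1.* The scores sum to $2v$. Consider the competitor that equals $A$ on the lines of $\mathcal B$, and equals the matrix in (4) elsewhere. The matrix in (4) has rank at most $5r$, and hence nuclear norm at most $R$. Its penalty is at most $R$ by the assumption on the noise.

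Write $A=A_1A_2^T$, where each factor carries the square roots of the singular values. Rows of $A$ with total score $b'$ then form a matrix of nuclear norm at most $\sqrt{b'v}$, and the same holds for columns. The penalty on the lines of $\mathcal B$ is at most $b$. Optimality of $A$ therefore gives
$$v\le2R+\sqrt{2bv}+b.$$
If $v>4R$, this forces $b\ge v/16$, as required.

When step 1 ends, we have $v\le4R$. The matrix $\Delta=(\Theta+A-\Theta^*)\setminus(\mathcal B\cup\mathcal D)$ then satisfies $\|\Delta\|_1\le5R$ and $\|\mathfrak X(\Delta)\|_2\le3\eta\sqrt n$. By Lemma 1 and the choice of $m$, adding at most $m$ lines to $\mathcal B$ makes $\|\Delta\|_F\le g$. Later deletions preserve this bound.

*Step 2.* The matrix $T\setminus\mathcal B$ is within Frobenius distance $g$ of a matrix of rank at most $r$, so
$$\sigma_{2r}(T\setminus\mathcal B)\le g/\sqrt r. \tag{5}$$
The scores sum to $8r$. Suppose that $b\le r/8$ in some charge. Split the part of $U$ on the rows in $\mathcal B$ as $U'+U''$, where $U''$ collects the singular values above $1/4$. Split the part of $V$ on the columns in $\mathcal B$ in the same way. Then $U'$ and $V'$ have operator norm at most $1/4$, and $\operatorname{rank}U''+\operatorname{rank}V''\le16b\le2r$.

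Write $T=U\Sigma V^T+T'$. The matrix $U^T(T\setminus\mathcal B)V$ differs by rank at most $2r$ from
$$(U-U')^TT(V-V')=(I-U'^TU)\,\Sigma\,(I-V^TV')+U'^TT'V'.$$
All $4r$ singular values of this matrix are at least $(\frac9{16}-\frac1{16})\sigma_{4r}(T)>g/\sqrt r$. This contradicts (5), so $b>r/8$.

*Step 3.* Outside $\mathcal B\cup\mathcal D$, the new error has rank at most $5r$. It is the sum of a matrix of Frobenius norm at most $g$ and one of operator norm at most $2g/\sqrt r$. Projecting both onto its column space bounds its Frobenius norm by $(1+2\sqrt5)g\le f/2$. This restores (4).

There are $\lceil\log_2(M/\varepsilon)\rceil$ stages and at most $2d$ charges. No counter exceeds one, so the counters sum to at most $64|\mathcal B|$, and therefore $|\mathcal D|\le64|\mathcal B|$. The claim follows with $\mathcal L=\mathcal B\cup\mathcal D$. ∎

### 4.5 Proof of Theorem 4

(a) Put $s=\lfloor d^2/(4n)\rfloor\ge d^2/(8n)$, so that $rs\le d/4$. At least $d/2$ rows contain at most $2n/d$ observations. Choose $r$ disjoint groups of $s$ such rows. For each group, at least $d/2$ columns contain no observation in that group. Place ones in the resulting $r$ rectangles and zeros elsewhere.

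This matrix has rank at most $r$ and vanishes on $\Omega$. Its support contains a matching of size $rs$, chosen greedily, which proves the claim about lines. After scaling by $\alpha^*/d$, it is indistinguishable from zero and has squared Frobenius norm at least $(\alpha^*)^2rd/(16n)$. This proves the risk bound for $\nu\le\alpha^*$.

For $\nu>\alpha^*$, form $r$ disjoint groups of $\lfloor d/r\rfloor$ columns. On each of the $rd$ pairs of a row and a group, let $\Theta^*$ equal $\pm\delta/d$ with an independent random sign, where $\delta^2=\min\{(\alpha^*)^2,\nu^2rd/(8n)\}$. Set the remaining entries to zero.

At least half of the pairs contain at most $2n/(rd)$ observations. Flipping the sign of such a pair changes the law of $y$ by Kullback–Leibler divergence at most $1/2$. By Pinsker's inequality, any estimator gets this sign wrong with probability at least $1/4$. Each wrong sign costs at least $\lfloor d/r\rfloor\delta^2/d^2$, so the risk is at least $\delta^2/16$.

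(b) Write $r=2^{j+1}$. Index rows and columns by the non-zero vectors of $\mathbb F_2^j\times\mathbb F_2^j$, and join $(a,b)$ to $(a',b')$ when $a\cdot a'+b\cdot b'=1$. The degree is $D=r^2/8$, and distinct rows have $D/2$ common neighbours. Hence the non-trivial singular values equal $\sqrt{D/2}$, and the graph is Ramanujan. The matrix
$$\tfrac12\big[(-1)^{a\cdot a'}+(-1)^{b\cdot b'}\big]$$
has rank at most $r$ and vanishes exactly on the edges. The fraction of non-edges is $(D-1)/(2D-1)\ge1/3$.

Every regular bipartite Ramanujan graph has a Ramanujan 2-lift [25]. Lift repeatedly, each time duplicating every row and column of the matrix. ∎

## 5 Proof of Theorem 1

### 5.1 Construction of the pattern

We need two ingredients. The first is standard. A list $g_1,\dots,g_L\in\mathbb F_2^m$ is *$\delta$-biased* if $|\frac1L\sum_l(-1)^{g_l\cdot a}|\le\delta$ for all $a\ne0$.

**Lemma 2.** *A list of length $L$ with bias $\sqrt{2\log(2^{m+1})/L}$ can be computed in time polynomial in $2^m$ and $L$.*

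*Proof.* For a parameter $t>0$, choose the vectors one at a time to minimize $\sum_{a\ne0}\cosh(t\sum_l(-1)^{g_l\cdot a})$. A uniformly random choice multiplies this sum by $\cosh t$ on average. The final sum is thus at most $2^me^{Lt^2/2}$, and optimizing $t$ gives the bound. ∎

The second ingredient is the core of the proof. For a set $I$ of rows, $U_I$ denotes the corresponding submatrix of $U$.

**Proposition 1.** *There is a number $1\le\kappa\le(\log4d)^c$ with the following property. For each power of two $S\le d$, one can compute in time polynomial in $d$ a list $\mathcal P_S$ of at most $\kappa$ partitions of $[d]$, each into $2S$ possibly empty cells of size at most $2d/S$. For every $k$ and every $U\in\mathbb R^{d\times k}$ with orthonormal columns and squared row norms at most $1/S$, some partition $(I_s)\in\mathcal P_S$ satisfies*
$$\sum_s\|U_{I_s}\|_1\ge k\sqrt S/\kappa.$$

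No partition can give more than $k\sqrt{2S}$, which would require each cell to see all $k$ directions equally. The proposition comes within a polylogarithmic factor of this value using a list that does not depend on $U$.

Set $\ell=\log4d$ and $D=\lfloor n/(2\ell\kappa^2d)\rfloor$, and choose $c_0$ so that $\Lambda\ge576\kappa^5\ell^2$. If $D=0$, then $\mathfrak C$ is empty and we take $\Omega=\emptyset$. Otherwise $n/(4\ell\kappa^2d)\le D\le d$.

For each power of two $S$ with $2d/D\le S\le d$, label the cells of each partition by $\mathbb F_2^m$, where $2^m=2S$. Let $L=\lfloor DS/(2d)\rfloor$. Lemma 2 gives $g_1,\dots,g_L\in\mathbb F_2^m$ with bias at most
$$\delta_S=\sqrt{8\ell d/(DS)}.$$
For every ordered pair of partitions $(I_s),(J_t)\in\mathcal P_S$, put into $\Omega$ all the blocks
$$I_s\times J_{s+g_l},\qquad s\in\mathbb F_2^m,\quad l\in[L].$$
Each pair of partitions contributes at most $D$ entries per line. There are at most $2\ell\kappa^2$ pairs over all $S$, so each line contains at most $n/d$ entries.

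### 5.2 Lower bounding the curvature

Fix $\Delta\in\mathfrak C$ with $\|\Delta\|_F=1$, and write $\alpha=\alpha(\Delta)$ and $\beta=\beta(\Delta)$. By the choice of $\Lambda$,
$$\alpha\beta\le\frac{\sqrt D}{288\kappa^4\ell^{3/2}}. \tag{6}$$
We compress each block of $\Delta$ to one number, in such a way that these numbers have a large sum. We then apply expander mixing to the compressed matrix.

**Choice of scale.** Since $\sum_{k\le d}1/k\le\ell$, there is an index $k$ such that $\sigma:=\sigma_k(\Delta)$ satisfies $k\sigma^2\ge1/\ell$. As $k\sigma\le\beta$, we also have $\sigma\ge1/(\ell\beta)$. By (6), the number $d\sigma^2/(8\kappa^2\alpha^2)$ lies between $4d/D$ and $d$. Let $S$ be the largest power of two not exceeding it. Then $S$ is one of the scales used in $\Omega$, and
$$S\le\frac{d\sigma^2}{8\kappa^2\alpha^2},\qquad Sk\ge\frac d{16\kappa^2\ell\alpha^2}. \tag{7}$$

**Rows.** Let $U$ contain the top $k$ left singular vectors of $\Delta$. Its squared row norms are at most $\alpha^2/(d\sigma^2)\le1/S$. By Proposition 1 and the duality of the nuclear and operator norms, there are a partition $(I_s)\in\mathcal P_S$ and a matrix $X\in\mathbb R^{d\times k}$, whose blocks $X_s=X_{I_s}$ are contractions, with
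$$\operatorname{tr}(X^TU)\ge k\sqrt S/\kappa.$$
Since $\|X\|_{\rm op}\le\sqrt{2S}$, the number $k'$ of singular values of $X^TU$ that are at least $\sqrt S/(2\kappa)$ satisfies $k'\ge k/(3\kappa)$. Because $\Delta\Delta^T\succeq\sigma^2UU^T$, it follows that
$$\sigma_{k'}(\Delta^TX)\ge\sigma':=\sigma\sqrt S/(2\kappa).$$

**Columns.** The rows of $\Delta^TX$ have squared norm at most $2S\alpha^2/d$. Let $V$ contain its top $k'$ left singular vectors. By (7), the squared row norms of $V$ are at most $2S\alpha^2/(d\sigma'^2)\le1/S$. Proposition 1 gives a partition $(J_t)\in\mathcal P_S$ with
$$\sum_t\|(\Delta^TX)_{J_t}\|_1\ge\sigma'\sum_t\|V_{J_t}\|_1\ge\frac{\sigma Sk}{6\kappa^3}.$$
Write $\Delta_{st}$ for the block of $\Delta$ on $I_s\times J_t$. By duality again, there are contractions $Y_t\in\mathbb R^{|J_t|\times k}$ such that the numbers $F_{st}=\operatorname{tr}(X_s^T\Delta_{st}Y_t)$ satisfy
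$$\sum_{s,t}F_{st}\ge\frac{\sigma Sk}{6\kappa^3}. \tag{8}$$

**Mixing.** For any $2S\times2S$ matrix $T$,
$$\langle T,F\rangle=\big\langle\Delta,\ \operatorname{diag}(X_s)\,(T\otimes I_k)\operatorname{diag}(Y_t)^T\big\rangle,$$
and hence $|\langle T,F\rangle|\le\beta\|T\|_{\rm op}$. Let $A_{st}=\frac1L\#\{l:t=s+g_l\}$. The matrix $A$ is within $\delta_S$ in operator norm of the constant matrix with entries $1/(2S)$. Thus (8) gives
$$\langle A,F\rangle\ge\frac{\sigma k}{12\kappa^3}-\delta_S\beta.$$

For an upper bound, note that $|F_{st}|\le\sqrt k\,\|\Delta_{st}\|_F$ and $\|A\|_F^2\le1+2S\delta_S^2\le32\ell d/D$. The blocks with $A_{st}\neq0$ are disjoint and lie in $\Omega$. Writing $\|\Delta\|_\Omega^2=\sum_{(i,j)\in\Omega}\Delta_{ij}^2$, Cauchy–Schwarz gives
$$\langle A,F\rangle\le\sqrt{32k\ell d/D}\ \|\Delta\|_\Omega.$$
Combining the two bounds, dividing by $\sqrt k$, and using (7) and then (6), we obtain
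$$\sqrt{\frac{32\ell d}{D}}\ \|\Delta\|_\Omega\ \ge\ \frac1{12\kappa^3\sqrt\ell}-\frac{12\kappa\ell\,\alpha\beta}{\sqrt D}\ \ge\ \frac1{24\kappa^3\sqrt\ell}.$$
Since $Dd/n\ge1/(4\ell\kappa^2)$, we conclude that
$$\frac{\|\mathfrak X(\Delta)\|_2}{\sqrt n}=\frac{d\,\|\Delta\|_\Omega}{\sqrt n}\ge\frac1{272\kappa^4\ell^{3/2}}\ge\frac1\Lambda.$$
It remains to prove Proposition 1.

### 5.3 Reduction to spreading lists

A *system* on $\{0,1\}^N$ is a family of symmetric $k\times k$ matrices with $0\preceq Q_x\preceq I$, where $k$ is arbitrary. For a set $E$ of strings, write $Q(E)=\sum_{x\in E}Q_x$. Scalar functions are applied to symmetric matrices spectrally.

A list $\mathcal H$ of maps $\{0,1\}^N\to[S]$ is *$\kappa$-spreading* if $|\mathcal H|\le\kappa$ and every system with $\sum_xQ_x\succeq SI$ satisfies
$$\mathbb E_{h\in\mathcal H}\sum_{s\in[S]}\operatorname{tr}\sqrt{Q(h^{-1}(s))}\ \ge\ Sk/\kappa. \tag{9}$$
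It suffices to check (9) when $\sum_xQ_x=SI$. Indeed, conjugating by the contraction $\sqrt S(\sum_xQ_x)^{-1/2}$ produces such a system and cannot increase the left side.

**Proposition 2.** *For $N\ge2$ and each power of two $S\le2^N$, an $N^c$-spreading list can be computed in time $2^{O(N)}$.*

To deduce Proposition 1, regard $[d]$ as a subset of $\{0,1\}^N$, where $N=\lceil\log_2d\rceil$. Take $Q_i=Su_iu_i^T$, with $u_i$ the rows of $U$, and take zero for the other strings. Then $\operatorname{tr}\sqrt{Q(E)}=\sqrt S\|U_E\|_1$, so the fibres of some $h\in\mathcal H$ satisfy the required bound. Cut the fibres into at most $2S$ cells of size at most $\lceil d/S\rceil$. By the triangle inequality, this does not decrease the sum of nuclear norms.

The proof of Proposition 2 uses two lemmas. The first distributes a system almost evenly, but it needs too many seeds $y$ for us to try them all.

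**Lemma 3.** *Let $N\ge2$, let $0<\epsilon\le1/2$, and let $\Gamma$ be a power of two. Put $B=8N^2/\epsilon^2$ and $t_0=\lceil c\log^3(N/\epsilon)\rceil$. In time $2^{O(N+t_0)}$, one can compute maps $E_y:\{0,1\}^N\to[\Gamma]$, indexed by $y\in\{0,1\}^{t_0}$, such that every system with $\sum_aQ_a\preceq\Gamma I$ satisfies*
$$\mathbb E_y\sum_s\operatorname{tr}\big(Q(E_y^{-1}(s))-BI\big)_+\le\epsilon\Gamma k.$$

The second shortens the strings when the total of the system is small.

**Lemma 4.** *Let $N\ge2$ and $t\ge0$. In time $2^{O(N)}$, one can compute a list of at most $N^{27}$ maps $\phi:\{0,1\}^N\to\{0,1\}^{N'}$, where $2\le N'\le\min\{N,c(t+2)^8\}$, with the following property. For every system with $\sum_aQ_a\preceq2^tI$, there are systems $(Q^\phi_u)$ on $\{0,1\}^{N'}$ such that*
$$Q_u^\phi\preceq Q(\phi^{-1}(u))\qquad\text{and}\qquad\mathbb E_\phi\sum_u\operatorname{tr}Q_u^\phi\ge\frac14\sum_a\operatorname{tr}Q_a.$$

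The proofs are in Appendices A and B.

### 5.4 Proof of Proposition 2

**Few cells.** Let $S=2^t$ and $\sum_xQ_x=SI$. Consider all compositions $E_y\circ\phi$, where $\phi$ comes from Lemma 4, and $E_y$ comes from Lemma 3 with parameters $N'$, $\Gamma=S$ and $\epsilon=1/8$. For $z\ge0$ we have $\sqrt z\ge(z-(z-B)_+)/\sqrt B$. Applying the two lemmas, we see that the left side of (9) is at least $(\frac14-\frac18)Sk/\sqrt B$. This list is therefore spreading with parameter
$$N^{27}\exp\big(c\log^3(t+2)\big). \tag{10}$$

Now set $\kappa_0=N^{28}$ and $\epsilon=(4N\kappa_0)^{-2}$. Let $B$ and $t_0=O(\log^3N)$ be the parameters of Lemma 3 for $(N,\epsilon)$, and put $\theta=2^{t_0}$. When $N$ exceeds a universal constant, the quantity (10) is at most $\kappa_0$ for all $t\le t_0$. For smaller $N$, a single constant map is $2^{N/2}$-spreading, which suffices. So assume that $N$ is large and that $S\ge2\theta$.

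**The list.** Let $\mathcal G$ be the $\kappa_0$-spreading list with range $[\theta]$, which we identify with $\{0,1\}^{t_0}$. Let $E_y$ be given by Lemma 3 with $\Gamma=S/\theta$. For $0\le j<N$, split a string as $x=(a,z)$, where $a$ consists of the first $j$ bits. For each $j$ and each $g\in\mathcal G$, define
$$h_{j,g}(a,z)=\big(g(z),\,E_{g(z)}(a)\big)\in[\theta]\times[S/\theta],$$
padding $a$ and $z$ with zeros to length $N$. The suffix thus supplies the long seed. The list has at most $N\kappa_0$ members and is computable in time $2^{O(N)}$.

**Choosing the split.** Fix a system with $\sum_xQ_x=SI$. For a prefix $a$, let $M_a=\sum_zQ_{(a,z)}$, and let $P_a$ project onto the eigenvectors of $M_a$ with eigenvalue above $\theta$. Define
$$\Phi(j)=\sum_{a\in\{0,1\}^j}\operatorname{tr}\min(M_a,\theta).$$
Then $\Phi(N)=Sk$ and $\Phi(0)=\theta k\le Sk/2$. The function $M\mapsto\operatorname{tr}\min(M,\theta)$ is concave, and $M_a=M_{a0}+M_{a1}$. Consequently,
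$$\Phi(j+1)-\Phi(j)\le\sum_{a\in\{0,1\}^j}\operatorname{tr}\big[\min(M_a,2\theta)-\min(M_a,\theta)\big]\le\theta\sum_{a\in\{0,1\}^j}\operatorname{rank}P_a.$$
For some $j$, which we now fix, it follows that
$$\theta\sum_a\operatorname{rank}P_a\ge\frac{Sk}{2N},\qquad\sum_aP_a\preceq\frac1\theta\sum_aM_a=\frac S\theta I. \tag{11}$$

**Spreading the suffix.** For each $a$, the matrices $P_aQ_{(a,z)}P_a$ form a system on the range of $P_a$, with sum at least $\theta P_a$. Apply (9) to each of these systems and sum over $a$. We find one $g\in\mathcal G$ such that the matrices $W_{a,y}=(\sum_{z:g(z)=y}Q_{(a,z)})^{1/2}$ satisfy
$$\sum_{a,y}\|P_aW_{a,y}\|_1\ge\frac{Sk}{2N\kappa_0}. \tag{12}$$
By the polar decomposition, $\|P_aW_{a,y}\|_1=\langle Z_{a,y},W_{a,y}\rangle$, where $Z_{a,y}$ is $P_a$ times an orthogonal matrix. In particular, $Z_{a,y}Z_{a,y}^T=P_a$ for every $y$.

**Spreading the prefix.** For each value $(y,s)$ of $h=h_{j,g}$, place side by side the matrices $W_{a,y}$ with $E_y(a)=s$, and call the result $\mathbf W_{y,s}$. Define $\mathbf Z_{y,s}$ in the same way. Then
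$$\mathbf W_{y,s}\mathbf W_{y,s}^T=Q(h^{-1}(y,s)),\qquad \mathbf Z_{y,s}\mathbf Z_{y,s}^T=\sum_{a:E_y(a)=s}P_a.$$
Truncate the singular values of $\mathbf Z_{y,s}$ at $\sqrt B$. The remainder has squared Frobenius norm at most $\operatorname{tr}(\mathbf Z_{y,s}\mathbf Z_{y,s}^T-BI)_+$. By (11), Lemma 3 applies to the system $(P_a)$, and it bounds the sum of these quantities over all $(y,s)$ by $\epsilon Sk$.

Since $\sum_{y,s}\|\mathbf W_{y,s}\|_F^2=Sk$, inequality (12) and Cauchy–Schwarz give
$$\frac{Sk}{2N\kappa_0}\le\sum_{y,s}\langle\mathbf Z_{y,s},\mathbf W_{y,s}\rangle\le\sqrt B\sum_{y,s}\|\mathbf W_{y,s}\|_1+\sqrt\epsilon\,Sk.$$
By the choice of $\epsilon$, the sum in (9) is at least $Sk/(4N\kappa_0\sqrt B)$ for this $h$. It is non-negative for the other members of the list. The list is therefore $4N^2\kappa_0^2\sqrt B$-spreading, and this parameter is polynomial in $N$. This proves Proposition 2, and with it Theorem 1. ∎

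## 6 Discussion

We have shown that randomness in the sampling pattern is worth at most a polylogarithmic factor for completing low-rank matrices of bounded spikiness. One explicit pattern satisfies restricted strong convexity, supports the usual convex estimator, and determines arbitrary low-rank matrices up to a nearly optimal number of lines.

The result is asymptotic. We have not optimized the exponent $c_0$, and the proof gives a value of several hundred. It would be of interest to reduce it, to obtain constant curvature, and to remove the factor $\log(M/\varepsilon)$ from Theorem 3(b). Our results also assume that the pattern can be designed. We do not know whether restricted strong convexity can be certified efficiently for a typical random pattern with far fewer than $r^2d$ entries.

## A Proof of Lemma 3

If $\Gamma\ge2^N$, use an injective map, and if $\Gamma\le B$, use a constant map. Otherwise let $m=\lceil\log_2(\Gamma/B)\rceil\le N$ and $\delta=(\epsilon/2N)^2$. Lemma 2 gives a $\delta$-biased list $p:\{0,1\}^w\to\mathbb F_2^N$ with $w=O(\log(N/\epsilon))$.

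**A weak design.** Following [17], we construct $w$-element subsets $T_1,\dots,T_m$ of $[t_0]$ such that
$$\sum_{j<i}2^{|T_i\cap T_j|}\le m\qquad\text{for all }i. \tag{13}$$
When $R$ sets remain to be chosen, take the next $\lceil R/2\rceil$ of them to be graphs of functions in a fresh copy of $[w]\times[2w]$. A random graph $T$ satisfies $\mathbb E\,2^{|T\cap T'|}=(1+\frac1{2w})^w\le2$ for each fixed graph $T'$. Exhaustive search thus keeps the sum in (13) at most $(m-R)+2(\lceil R/2\rceil-1)\le m$. The construction uses at most $2w^2(\log_2m+1)\le t_0$ points.

Let $E_y(a)\in\{0,1\}^m$ have bits $p(y|_{T_i})\cdot a$, for $i\in[m]$. Note that $2^m\le\Gamma$.

**One bit.** Fix a set $C$ of strings, and put $G=Q(C)$ and $\mu=\operatorname{tr}G$. Let $X=\sum_{a\in C}(-1)^{p\cdot a}Q_a$, with $p$ uniform in the list. Set $\widetilde Q_a=G^{-1/4}Q_aG^{-1/4}$, using inverses on the range of $G$. Hölder's inequality for Schatten norms gives
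$$\|X\|_1^2\le\mu\,\Big\|\sum_{a\in C}(-1)^{p\cdot a}\widetilde Q_a\Big\|_F^2.$$
The inner products $\langle\widetilde Q_a,\widetilde Q_{a'}\rangle$ are non-negative and sum to $\mu$. Since $Q_a\preceq I$, we also have
$$\sum_a\|\widetilde Q_a\|_F^2\le\sum_a\operatorname{tr}(G^{-1/2}Q_aG^{-1/2})\le k.$$
Hence $\mathbb E\|X\|_1^2\le\mu(\delta\mu+k)$, and so
$$\mathbb E\|X\|_1\le\sqrt\delta\,\mu+\sqrt{\mu k}. \tag{14}$$

**All bits.** For a string $z$ of length at most $m$, let $Q_{y,z}$ be the sum of the $Q_a$ for which $E_y(a)$ begins with $z$. Write $Q=\sum_aQ_a$. Telescoping over the length of $z$ gives
$$\sum_{s\in\{0,1\}^m}\|Q_{y,s}-2^{-m}Q\|_1\le\sum_{i=1}^m\ \sum_{z\in\{0,1\}^{i-1}}\|Q_{y,z0}-Q_{y,z1}\|_1. \tag{15}$$

Fix $i$ and the bits of $y$ outside $T_i$. As functions of the remaining bits of $y$, the first $i-1$ output bits are described by truth tables of total length at most $m$, by (13). Group the strings $a$ into at most $2^m$ classes according to these tables. For every $y$, these classes refine the partition given by the first $i-1$ output bits.

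Apply the triangle inequality, then (14) to each class, and then Cauchy–Schwarz. Since $\operatorname{tr}Q\le\Gamma k$, the $i$th term of (15) has mean at most
$$\big(\sqrt\delta+\sqrt{2^m/\Gamma}\big)\Gamma k\le\epsilon\Gamma k/N.$$
Finally, $2^{-m}Q\preceq BI$, so $\operatorname{tr}(Q_{y,s}-BI)_+\le\|Q_{y,s}-2^{-m}Q\|_1$. ∎

## B Proof of Lemma 4

We use two facts about the relative entropy $\mathsf D(A\|B)=\operatorname{tr}A(\log A-\log B)$ of positive semidefinite matrices of equal trace. First, it does not increase when both arguments are averaged over the same orthogonal conjugations [26]. Second,
$$\mathsf D(A\|B)\ge\|\sqrt A-\sqrt B\|_F^2. \tag{16}$$
The second fact follows by expanding in the two eigenbases and using $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$.

### B.1 One compression step

Let $G\succeq0$ be a block matrix with blocks indexed by pairs $a,a'\in\mathbb F_2^N$. For a map $\phi$ on $\mathbb F_2^N$, let $G_\phi$ keep the blocks with $\phi(a)=\phi(a')$ and set the others to zero. Let $G_{\rm diag}$ be the block diagonal part of $G$.

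We claim that for $N$ above a universal constant, there is a list of at most $N^9$ maps $\phi:\mathbb F_2^N\to\mathbb F_2^{\lfloor N^{2/3}\rfloor}$, independent of $G$, such that
$$\mathbb E_\phi\big\|\sqrt{G_\phi}-\sqrt{G_{\rm diag}}\big\|_F^2\le8N^{-1/8}\big(\operatorname{tr}G\log G-\operatorname{tr}G_{\rm diag}\log G_{\rm diag}\big). \tag{17}$$

For a subspace $H\subseteq\mathbb F_2^N$, let $G_H$ keep the blocks for which $a+a'$ is orthogonal to $H$. Equivalently, $G_H$ is the average of the conjugates of $G$ by $\operatorname{diag}((-1)^{p\cdot a})$ over $p\in H$. Put $f(H)=\operatorname{tr}G_H\log G_H$.

If $H\subseteq H'$, then $\log G_{H'}$ is invariant under the conjugations from $H'$, so $f(H)-f(H')=\mathsf D(G_H\|G_{H'})\ge0$. By the monotonicity of relative entropy, the decrement
$$\partial_pf(H):=f(H)-f(H+\langle p\rangle)$$
can only decrease when $H$ is enlarged.

Lemma 2 gives a $\frac12$-biased list $p:\{0,1\}^w\to\mathbb F_2^N$ with $12N\le2^w<24N$. Fix $H$, let $X=\sqrt{G_H}$, and let $X_0$ be the block diagonal part of $X$. The matrix $\sqrt{G_{H+\langle p\rangle}}$ vanishes on the blocks with $p\cdot(a+a')=1$. For $a\neq a'$, this event has probability at least $1/4$. Thus (16) gives
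$$\mathbb E_p\,\partial_pf(H)\ge\tfrac14\|X-X_0\|_F^2.$$
Also, $G_{\rm diag}$ is the block diagonal part of $X^2$. Hence $G_{\rm diag}\succeq X_0^2$, and so $\sqrt{G_{\rm diag}}\succeq X_0\succeq0$. It follows that
$$\|X-\sqrt{G_{\rm diag}}\|_F^2=2\operatorname{tr}G-2\operatorname{tr}\big(X_0\sqrt{G_{\rm diag}}\big)\le2\|X-X_0\|_F^2\le8\,\mathbb E_p\,\partial_pf(H). \tag{18}$$

Let $m=\lceil N^{1/8}\rceil$. Choose graphs of functions $T_1,\dots,T_m\subset[w]\times[8]$ whose pairwise intersections have size at most $w/2$. They can be found greedily, since a random graph violates the condition for a given earlier one with probability at most $2^w8^{-w/2}=2^{-w/2}<1/m$.

For a string $y$ indexed by $[w]\times[8]$, put $p_j=p(y|_{T_j})$. Let $H_{i,y}$ be the span of all the values taken by $p_1,\dots,p_{i-1}$ as the bits of $y$ in $T_i$ vary. For large $N$, its dimension is at most $m2^{w/2}\le\lfloor N^{2/3}\rfloor$. Let $\phi_{i,y}$ record the inner products with a basis of $H_{i,y}$, padded with zeros. There are $m2^{8w}\le N^9$ such maps.

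For fixed $i$ and uniform $y$, the space $H_{i,y}$ is independent of $p_i$ and contains $p_1,\dots,p_{i-1}$. By (18), the left side of (17) is at most
$$\frac8m\sum_{i=1}^m\mathbb E_y\,\partial_{p_i}f(H_{i,y})\le\frac8m\,\mathbb E_y\sum_{i=1}^m\partial_{p_i}f(\langle p_1,\dots,p_{i-1}\rangle).$$
The last sum telescopes to at most $f(\{0\})-f(\mathbb F_2^N)$, which proves (17).

### B.2 Iteration and rounding

Put $N_*=c(t+2)^8$ with $c$ large. If $N\le N_*$, use the identity map. Otherwise, compose independently chosen maps from Section B.1, along the lengths $N_0=N$ and $N_{j+1}=\lfloor N_j^{2/3}\rfloor$, until the length is at most $N_*$. The number of compositions is at most $\prod_jN_j^9\le N^{27}$.

Suppose that $G_{\rm diag}=I$, and write $T=\operatorname{tr}G\log G$. At each step, apply (17) to $G$ with its blocks regrouped according to the map built so far. The current block diagonal part $G'$ has trace equal to its dimension, so $\operatorname{tr}G'\log G'\ge0$. The bracket in (17) is therefore at most $T$.

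For large $c$, the numbers $N_j^{-1/16}$ at least double at each step. Summing over the steps, for which $N_j>N_*$, the triangle inequality in $L^2$ gives
$$\mathbb E_\phi\|\sqrt{G_\phi}-I\|_F^2\le8T\Big(\sum_jN_j^{-1/16}\Big)^2\le32TN_*^{-1/8}\le\frac T{4(t+2)}. \tag{19}$$

Now take a system with $Q=\sum_aQ_a\preceq2^tI$, and put $\mu=\operatorname{tr}Q$. Let $\Pi_a$ project onto the eigenvectors of $Q_a$ with eigenvalue above $\tau_a$, where the $\tau_a$ are independent and uniform on $[0,1]$. Then $\mathbb E\,\Pi_a=Q_a$, and $\Pi=\sum_a\Pi_a$ satisfies
$$\mathbb E\operatorname{tr}\Pi=\mu,\qquad\mathbb E\operatorname{tr}\Pi^2\le\operatorname{tr}Q^2+\mu\le(2^t+1)\mu.$$
Choose an orthonormal basis for the range of each $\Pi_a$, and let $G$ be the Gram matrix of all these vectors. Then $G_{\rm diag}=I$, the dimension of $G$ is $\operatorname{tr}\Pi$, and $G$ has the same non-zero eigenvalues as $\Pi$. Since $x\log x\le tx+x^2/2^t$, we have $\mathbb E\,T\le(t+2)\mu$.

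Define
$$Q_u^\phi=\mathbb E_\tau\min\Big(\sum_{a:\phi(a)=u}\Pi_a,\ 1\Big).$$
This matrix is positive semidefinite, and it is dominated by both $I$ and $Q(\phi^{-1}(u))$. The sum inside the minimum has the same non-zero eigenvalues as the $u$th diagonal block of $G_\phi$. Every $x\ge0$ satisfies $\min(x,1)\ge\frac12-(\sqrt x-1)^2$. Therefore, by (19),
$$\mathbb E_\phi\sum_u\operatorname{tr}Q_u^\phi=\mathbb E\operatorname{tr}\min(G_\phi,1)\ge\frac\mu2-\mathbb E\|\sqrt{G_\phi}-I\|_F^2\ge\frac\mu4.\qquad∎$$
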